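\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{The sharp long-time rate of entropic interpolations\\ under the $CD(0,n)$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the time horizon $T$ of the Schr\"odinger problem grows, its solution approaches the heat flow. Under the $CD(0,n)$ condition, Clerc, Conforti and Gentil bounded the Wasserstein distance between the two by $C\sqrt{\log T/T}$ and conjectured the rate $1/T$. We prove that this distance is $o(T^{-1/2})$ and is square integrable in $T$. Both statements are sharp: every square integrable rate $\ell(T)/\sqrt T$, with $\ell$ slowly varying, is attained by a complete metric of positive Ricci curvature on $\R^5$. In particular the conjecture is false. It already fails on positively curved surfaces, where no exponent larger than $1/2$ holds in general.
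\end{abstract}

\section{Introduction}

Suppose that many independent Brownian particles are found in the configuration $\mu$ at time $0$ and in the configuration $\nu$ at time $T$. The problem of reconstructing what most probably happened in between goes back to Schr\"odinger \cite{Sch31}. Its solution is a curve of probability measures $(\mu_t^T)_{t\in[0,T]}$, the entropic interpolation. For small $T$ this curve is close to a geodesic of optimal transport \cite{Mik04,Leo14}. For large $T$ and fixed $t$ the final observation should be forgotten, so that $\mu_t^T$ is close to the heat flow $P_t^*\mu$. Large times are well understood under a strictly positive curvature bound, where the rates are exponential \cite{Con19,BCGL20,CT21,CCG}; see also \cite{Mul26} for recent work on this regime.

Under the curvature-dimension condition $CD(0,n)$ there is in general no equilibrium. For smooth compactly supported marginals and bounded $t$, Clerc, Conforti and Gentil \cite[Theorem~4.7]{CCG} proved that
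\begin{equation}\label{ccg}
W_2(\mu_t^T,P_t^*\mu)\leq C\sqrt{\frac{\log T}{T}}.
\end{equation}
They obtained the rate $1/T$ in Euclidean space and conjectured that it holds under $CD(0,n)$ alone \cite[Remark~4.8]{CCG}. They also observed that the logarithm can be dropped if the reference measure is finite. To our knowledge \eqref{ccg} has remained the best general bound. The logarithm comes from the growth of the entropic cost, which also enters the later gradient estimates of \cite{CCGT}. Our results are the following.

\begin{itemize}
\item Theorem~\ref{thm:surface} disproves the conjecture for every $n\geq2$. For each $\beta\in(1/2,1)$ we give an explicit complete metric of positive curvature on $\R^2$ for which
$$\limsup_{T\to\infty}T^\beta\,W_2(\mu_t^T,P_t^*\mu)>0$$
for all compactly supported marginals and all $t>0$.

\item Theorem~\ref{thm:main} improves \eqref{ccg}, and needs neither smoothness nor compact support of the marginals. With $D^2=\iint d(x,y)^2d\mu(x)d\nu(y)$ and $C$ depending only on $n$,
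$$W_2(\mu_t^T,P_t^*\mu)\leq Ct\Big(\frac1{\sqrt T}+\frac DT\Big),\qquad 0<t<T.$$
More importantly, the order $T^{-1/2}$ is never reached:
$$\lim_{T\to\infty}\sqrt T\,W_2(\mu_t^T,P_t^*\mu)=0,\qquad
\int_{2t}^\infty W_2^2(\mu_t^T,P_t^*\mu)\,dT\leq Ct(t+D^2).$$

\item Theorem~\ref{thm:sharp} shows that square integrability is the exact threshold. If $\ell$ is slowly varying and $\ell(T)/\sqrt T$ is square integrable at infinity, then there is a complete metric of positive Ricci curvature on $\R^5$ for which
$$W_2(\mu_t^T,P_t^*\mu)\asymp\frac{\ell(T)}{\sqrt T}\qquad(T\to\infty),$$
again for all compactly supported marginals and all $t>0$. For instance, $T^{-1/2}(\log T)^{-b}$ occurs as an exact rate if and only if $b>1/2$. Moreover, no fixed function that is $o(T^{-1/2})$ is an upper rate on all $CD(0,5)$ manifolds (Corollary~\ref{cor}).
\end{itemize}

The proofs work with the heat kernel $p_t$ in place of the entropic cost. The removal of the logarithm is a fairly direct consequence of Hamilton's gradient estimate \cite{Ham93,Kot07}. To go further we prove the scale invariant inequality
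$$\int_0^\infty\big|\nabla_x\big(\log p_T(x,x)\big)\big|^2\,dT\leq C(n),$$
which we have not met in the literature. It is obtained by applying the Bakry--\'Emery computation to the heat semigroup on one-forms \cite{Bak87}. The five dimensional examples are perturbations of doubly warped products of the kind used by Kasue and Washio \cite{KW90} in their study of harmonic functions of linear growth.

\paragraph{Organization}
Section~\ref{sec:setting} fixes the notation and states the results that we quote. Section~\ref{sec:two} contains the counterexample on surfaces, Section~\ref{sec:general} the general upper bounds, and Section~\ref{sec:five} their optimality. Two computations about the five dimensional examples are carried out in Appendix~\ref{app}.

\section{Setting}\label{sec:setting}

\subsubsection*{The semigroup and the condition $CD(0,n)$}

Throughout, $(N,\mathfrak g)$ is a complete connected smooth Riemannian manifold without boundary, with distance $d$. Given a smooth function $W$, we set $m=e^{-W}\mathrm{Vol}$, $L=\Delta-\nabla W\cdot\nabla$ and $\Ric_W=\Ric+\nabla^2W$. We write
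$$\Gamma(u,v)=\nabla u\cdot\nabla v,\qquad\Gamma_2(u)=|\nabla^2u|^2+\Ric_W(\nabla u,\nabla u).$$
We always assume the $CD(0,n)$ condition $\Gamma_2(u)\geq(Lu)^2/n$, with $n<\infty$. Equivalently, $n\geq\dim N$, $\Ric_W\geq0$ and $(n-\dim N)\Ric_W\geq dW\otimes dW$. For a vector field $Z$, let $\dv_mZ=\dv Z-\nabla W\cdot Z$. Since $(\dv Z)^2\leq\dim N\,|\nabla Z|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cdvec}
|\nabla Z|^2+\Ric_W(Z,Z)\geq\frac1n(\dv_mZ)^2.
\end{equation}

The semigroup $P_t=e^{tL}$ is conservative. Its kernel with respect to $m$ is $p_t(x,y)$, and $P_t^*\mu=\big(\int p_t(x,\cdot)d\mu(x)\big)m$. Let $v$ be smooth and bounded on $[s_0,s_1]\times N$, and suppose that $(\partial_s+L)v$ is either bounded or nonnegative. It\^o's formula and localization give
\begin{equation}\label{dynkin}
P_{s_1}v_{s_1}-P_{s_0}v_{s_0}=\int_{s_0}^{s_1}P_s\big[(\partial_s+L)v_s\big]\,ds.
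\end{equation}

The letters $c,C$ denote positive constants that may change from line to line. In this section and in Section~\ref{sec:general} they depend only on $n$. We write $u\asymp v$ when $u/v$ stays between two positive constants.

\subsubsection*{Known estimates on the heat kernel}

For bounded smooth $u$, positive in the last line, the following inequalities hold \cite[Sections~3.2, 4.7 and~5.5]{BGL}:
\begin{gather}
|\nabla P_tu|\leq P_t|\nabla u|,\label{comm}\\
2t|\nabla P_tu|^2\leq P_t(u^2)-(P_tu)^2\leq2tP_t(|\nabla u|^2),\label{poinc}\\
t\frac{|\nabla P_tu|^2}{P_tu}\leq P_t(u\log u)-P_tu\log P_tu\leq tP_t\Big(\frac{|\nabla u|^2}u\Big).\label{lsi}
\end{gather}
By approximation, \eqref{poinc} extends to bounded locally Lipschitz functions. By the Otto--Villani theorem (\cite{OV00}, \cite[Theorem~22.17]{Vil09}), \eqref{lsi} implies that if $P_tu(x)=1$, then
\begin{equation}\label{tal}
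W_2^2(u\,P_t^*\delta_x,P_t^*\delta_x)\leq4tP_t(u\log u)(x)\leq4t^2P_t\Big(\frac{|\nabla u|^2}u\Big)(x).
\end{equation}

Let $V_t(x)=m(B(x,\sqrt t))$. The measure is doubling, $V_{4t}\leq2^nV_t$, and the Li--Yau bounds hold:
\begin{equation}\label{gauss}
\begin{gathered}
p_t(x,y)\geq\frac c{V_t(x)}e^{-d(x,y)^2/3t},\\
\big(p_t+\sqrt t\,|\nabla_xp_t|+\sqrt t\,|\nabla_yp_t|+t|\partial_tp_t|\big)(x,y)\leq\frac C{V_t(x)}e^{-d(x,y)^2/5t}.
\end{gathered}
\end{equation}
See \cite{LY86}, \cite[Theorem~1.1 and Corollary~1.1]{JLZ} for the weighted case, and \cite[Theorem~4]{Dav97} for the time derivative. By symmetry, $V_t(x)$ can be replaced with $V_t(y)$.

We shall use three standard consequences. The first is $W_2^2(P_t^*\delta_x,\delta_x)\leq Ct$. Next, apply the left inequality in \eqref{poinc}, at time $t/2$, to the derivatives of $p_{t/2}(x,\cdot)$ in $x$ and in time. This gives
\begin{equation}\label{mixed}
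t\,|\nabla_x\nabla_yp_t(x,y)|+t^{3/2}|\nabla_y\partial_tp_t(x,y)|\leq\frac C{V_t(x)}.
\end{equation}
Finally, the left inequality in \eqref{lsi}, at time $t/2$ and for $u=p_{t/2}(\cdot,y)$, gives Hamilton's estimate
\begin{equation}\label{ham}
|\nabla_x\log p_t(x,y)|^2\leq\frac2t\log\frac{\sup u}{p_t(x,y)}\leq C\Big(\frac1t+\frac{d(x,y)^2}{t^2}\Big).
\end{equation}

We also need the heat semigroup on one-forms, which we identify with vector fields. It intertwines with $P_t$ through the gradient and is dominated by $P_t$ \cite{Bak87}, and it has a smooth kernel \cite[Chapter~II]{Gun17}. Thus, for each $x\in N$ and each unit vector $e\in T_xN$, there are vector fields $Y_s$, smooth on $(0,\infty)\times N$, such that
\begin{equation}\label{forms}
\partial_sY_s=\mathcal LY_s-\Ric_W(Y_s),\qquad|Y_s|\leq p_s(x,\cdot),\qquad e\cdot\nabla P_su(x)=\int Y_s\cdot\nabla u\,dm
\end{equation}
for all $u\in W^{1,2}(m)$. Here $\mathcal L=\operatorname{tr}\nabla^2-\nabla_{\nabla W}$.

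\subsubsection*{The Schr\"odinger problem and standing hypothesis}

The marginals $\mu,\nu$ are always probability measures with finite second moment and finite entropy with respect to $m$. For each $T>0$ there is then a unique coupling $\pi^T$ of $\mu$ and $\nu$ that minimizes the relative entropy with respect to $p_T(x,y)\,dm(x)dm(y)$, see \cite{Leo14,CCGT}. The entropic interpolation is the corresponding mixture of bridges \cite{Leo14}:
\begin{equation}\label{mix}
\mu_t^T=\int b_t^{T,x,y}\,d\pi^T(x,y),\qquad b_t^{T,x,y}=\frac{p_{T-t}(\cdot,y)}{p_T(x,y)}\,P_t^*\delta_x,\qquad0<t<T.
\end{equation}
The only property of $\pi^T$ used below is that its marginals are $\mu$ and $\nu$.

\section{The two dimensional case}\label{sec:two}

We begin with the simplest obstruction to the rate $1/T$. On a surface that is slightly asymmetric at all large scales, a long bridge prefers one side, whatever its endpoints are.

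\subsection{A criterion for slow convergence}

The next lemma is valid in any dimension. Fix a point $o\in N$ and set
$$h_T=\frac{p_T(\cdot,o)}{p_T(o,o)}-1.$$

\begin{lem}\label{lem:crit}
Let $T_j\to\infty$ and $\lambda_j>0$ satisfy $T_j\lambda_j\to\infty$. Suppose that $h_{T_j}/\lambda_j$ converges locally uniformly to a nonconstant function $h$. Then, for all compactly supported $\mu,\nu$ and all $t>0$,
$$\liminf_{j\to\infty}\lambda_j^{-1}W_2(\mu_t^{T_j},P_t^*\mu)>0.$$
\end{lem}

\begin{proof}
Uniformly for $x,y,z$ in a compact set, we have
$$\frac{p_T(x,y)}{p_T(o,o)}=1+O(T^{-1/2}),\qquad\frac{p_{T-t}(z,y)-p_T(x,y)}{p_T(o,o)}=h_T(z)-h_T(x)+O(T^{-1}).$$
The first estimate follows from \eqref{gauss}. For the second, use \eqref{gauss} to replace $T-t$ by $T$, and then \eqref{mixed} to replace $y$ by $o$ in the difference. By \eqref{mix}, for every $\varphi\in C_c^\infty(N)$,
$$\frac1{\lambda_j}\int\varphi\,d(\mu_t^{T_j}-P_t^*\mu)\longrightarrow\int\varphi\,\Theta\,dm,\qquad\Theta(z)=\int\big(h(z)-h(x)\big)p_t(x,z)\,d\mu(x).$$
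The absolute value of the left side is at most $\lambda_j^{-1}\|\nabla\varphi\|_\infty W_2(\mu_t^{T_j},P_t^*\mu)$. It therefore suffices to show that the continuous function $\Theta$ is not identically zero.

Suppose that it is. Taking for $z$ a maximum point of $h$ on the support of $\mu$, we see that $h$ is constant on this support. The equation $\Theta(z)=0$ then shows that $h$ is constant on $N$, a contradiction.
\end{proof}

\subsection{A positively curved plane}

For $z=(z_1,z_2)\in\R^2$, let $\jp z=(1+|z|^2)^{1/2}$. Given $\gamma\in(0,1/3)$, define
$$U_0=(1+\jp z^\gamma)^{-2},\qquad U=U_0\,\big(1+\ep z_1\jp z^{-1-\gamma}\big),\qquad\beta=\frac{1+\gamma}{2-2\gamma}.$$
As $\gamma$ varies, $\beta$ takes every value in $(1/2,1)$.

\begin{thm}[Failure of the rate $1/T$]\label{thm:surface}
For small $\ep>0$, the metric $\mathfrak g=U|dz|^2$ is complete and has positive curvature, so that $L=\Delta$ satisfies $CD(0,2)$. For all compactly supported $\mu,\nu$ and all $t>0$,
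$$\limsup_{T\to\infty}T^\beta\,W_2(\mu_t^T,P_t^*\mu)>0.$$
\end{thm}

\begin{proof}
Let $o=0$, and let $\nabla_0,\Delta_0$ be the Euclidean operators. We have
$$-\Delta_0\log U_0=\frac{4\gamma\jp z^{\gamma-4}}{1+\jp z^\gamma}+\frac{2\gamma^2|z|^2\jp z^{\gamma-4}}{(1+\jp z^\gamma)^2}\geq\frac{\gamma^2}2\jp z^{-2-\gamma},$$
whereas $|\Delta_0\log(U/U_0)|\leq C\ep\jp z^{-2-\gamma}$. Hence the curvature is positive for small $\ep$. We fix such an $\ep$ and let the constants depend on $\gamma$ and $\ep$. Since $U\asymp\jp z^{-2\gamma}$, we have $d(o,z)\asymp|z|\jp z^{-\gamma}$ and $V_T(o)\asymp T$. In particular the metric is complete.

\emph{Step 1: the odd part of the resolvent.} For small $\lambda>0$, let $G=\int_0^\infty e^{-\lambda T}p_T(\cdot,o)\,dT$, so that $(\lambda U-\Delta_0)G=\delta_0$. By \eqref{gauss}, $G$ decays faster than any power at infinity, and
\begin{equation}\label{green}
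G\leq C\big(1+|\log(\lambda\,d(o,\cdot)^2)|\big).
\end{equation}
A star denotes composition with the reflection $(z_1,z_2)\mapsto(-z_1,z_2)$. Let $E_\lambda=G^*-G$. The Dirac masses cancel, so $\Delta_0E_\lambda=\lambda(U^*G^*-UG)$. Thus $E_\lambda$ is of class $C^1$, it vanishes on $\{z_1=0\}$ and at infinity, and
$$(\lambda U^*-\Delta_0)E_\lambda=2\ep\lambda U_0\,z_1\jp z^{-1-\gamma}G.$$
The maximum principle gives $E_\lambda\geq0$ on $\{z_1>0\}$.

Let $R=\lambda^{-1/(2-2\gamma)}$ and consider the half disc $\{z_1>0,\ |z|<R\}$. There $\lambda U_0\geq cR^{-2}$ and $d(o,z)^2\leq C/\lambda$, hence $G\geq c$ by \eqref{gauss}. With $B=z_1(1-|z|^2/R^2)$, we obtain on this half disc
$$(\lambda U^*-\Delta_0)E_\lambda\geq cR^{-1-\gamma}\lambda U_0z_1,\qquad(\lambda U^*-\Delta_0)B\leq(\lambda U^*+8R^{-2})z_1\leq C\lambda U_0z_1.$$
Since $B$ vanishes on the boundary, $E_\lambda\geq cR^{-1-\gamma}B$. At $e_1=(1,0)$ this gives
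\begin{equation}\label{odd}
E_\lambda(e_1)\geq c\lambda^\beta.
\end{equation}
On the other hand, $E_\lambda$ is the logarithmic potential of its Laplacian, so
$$E_\lambda(e_1)=\frac1{2\pi}\int\log\frac{|z+e_1|}{|z-e_1|}\;\lambda G\,dm\underset{\lambda\to0}{\longrightarrow}0.$$
Indeed, the logarithm is locally square integrable and tends to $0$ at infinity, $\lambda G\,m$ is a probability measure, and $\lambda G\to0$ in $L^2_{\rm loc}$ by \eqref{green}.

\emph{Step 2: back to the heat kernel.} The function $k(T)=p_T(-e_1,o)-p_T(e_1,o)$ is bounded, and its Laplace transform is $E_\lambda(e_1)$. Suppose that $k(T)=o(T^{-1-\beta})$. Then $k$ is integrable, its integral is $0$, and since $0<\beta<1$,
$$|E_\lambda(e_1)|\leq\int_0^\infty\min(1,\lambda T)\,|k(T)|\,dT=o(\lambda^\beta).$$
This contradicts \eqref{odd}. As $p_T(o,o)\leq C/T$, there is therefore a sequence $T_j\to\infty$ with
\begin{equation}\label{seq}
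|h_{T_j}(e_1)-h_{T_j}(-e_1)|\geq cT_j^{-\beta}.
\end{equation}

\emph{Step 3: $h_T$ is almost linear.} By \eqref{gauss}, $|\Delta_0h_T|\leq C|z|^{-2\gamma}/T$. The function $p_T(\cdot,o)$ and its Laplacian decay rapidly, so $\nabla_0h_T$ is the convolution of $\Delta_0h_T$ with $z/(2\pi|z|^2)$. Hence
$$|\nabla_0h_T(z)-\nabla_0h_T(0)|\leq\frac CT\int_{\R^2}\frac{|z|\,d\zeta}{|z-\zeta|\,|\zeta|^{1+2\gamma}}=\frac{C|z|^{1-2\gamma}}T.$$
With $v_T=\nabla_0h_T(0)$, we get $h_T(z)=v_T\cdot z+O(1/T)$ locally uniformly. By \eqref{seq}, $\lambda_j:=|v_{T_j}|\geq cT_j^{-\beta}$ for large $j$. Along a subsequence, $h_{T_j}/\lambda_j$ converges to a nonzero linear function, and Lemma~\ref{lem:crit} applies.
\end{proof}

\section{The general $CD(0,n)$ case}\label{sec:general}

In the example above the rate is governed by the gradient of the heat kernel on the diagonal. We now show that this quantity always controls it. Define
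$$\kappa_T(x)=\frac{|\nabla_1p_T(x,x)|}{p_T(x,x)}=\frac12\big|\nabla_x\big(\log p_T(x,x)\big)\big|,$$
where $\nabla_1$ acts on the first variable only. By \eqref{gauss}, $\kappa_T\leq C/\sqrt T$.

\subsection{The heat kernel on the diagonal}

\begin{prop}\label{prop:diag}
For every $x\in N$,
$$\int_0^\infty\kappa_T(x)^2\,dT\leq C\qquad\text{and}\qquad\lim_{T\to\infty}\sqrt T\,\kappa_T(x)=0.$$
\end{prop}

\begin{proof}
Fix a unit vector $e\in T_xN$ and let $Y_s$ be as in \eqref{forms}. Put $u_s=p_s(x,\cdot)$ and $Z_s=Y_s/u_s$. Then $|Z_s|\leq1$ and
$$\partial_sZ_s=\mathcal LZ_s+2\nabla_{\nabla\log u_s}Z_s-\Ric_W(Z_s).$$
It follows that
$$(L-\partial_s)\big(u_s|Z_s|^2\big)=2u_s\big(|\nabla Z_s|^2+\Ric_W(Z_s,Z_s)\big)=:F_s\geq0.$$
For $0<s_0<S$, apply \eqref{dynkin} to the bounded function $v_s=u_{S-s}|Z_{S-s}|^2$ on $[0,S-s_0]$. We get
$$\int_{s_0}^SP_{S-s}F_s\,ds\leq P_{S-s_0}u_{s_0}=u_S.$$
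Integrate against $m$, let $s_0\to0$ and $S\to\infty$, and use \eqref{cdvec}:
\begin{equation}\label{divbound}
\int_0^\infty\!\!\int(\dv_mZ_s)^2\,u_s\,dm\,ds\leq\frac n2.
\end{equation}

Take $s$ such that the inner integral is finite. Then the vector field $u_s^2Z_s$ and its divergence are both integrable. Since $N$ is complete, the integral of this divergence vanishes. The last identity in \eqref{forms}, with $u=u_s$, now gives
$$e\cdot\nabla_1p_{2s}(x,x)=\int u_s\,Z_s\cdot\nabla u_s\,dm=-\frac12\int u_s^2\,\dv_mZ_s\,dm.$$
By \eqref{gauss}, $\sup u_s\leq Cp_{2s}(x,x)$. As $u_sm$ is a probability measure,
$$\Big(\frac{e\cdot\nabla_1p_{2s}(x,x)}{p_{2s}(x,x)}\Big)^2\leq C\int(\dv_mZ_s)^2\,u_s\,dm.$$
We integrate in $s$, use \eqref{divbound}, and sum over an orthonormal basis of $T_xN$, which has at most $n$ elements. This proves the first claim.

For the second, let $\xi(T)=\sqrt T\,\nabla_1p_T(x,x)/p_T(x,x)\in T_xN$. By \eqref{gauss} and \eqref{mixed}, $|T\xi'(T)|\leq C$. The function $v\mapsto\xi(e^v)$ is thus Lipschitz on $\R$, and it is square integrable by the first claim. Hence it tends to $0$ at infinity.
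\end{proof}

\subsection{Convergence of the entropic interpolation}

We first treat a single bridge.

\begin{prop}\label{prop:bridge}
For all $x,y\in N$ and $0<t\leq a\leq T/2$,
\begin{align}
W_2^2(b_a^{T,x,y},\delta_y)&\leq C\big(a+d(x,y)^2\big),\label{moment}\\
W_2^2(b_t^{T,x,y},P_t^*\delta_x)&\leq Ct^2\Big(P_a(\kappa_{T-a}^2)(x)+\frac{a+d(x,y)^2}{T^2}\Big).\label{bridge}
\end{align}
\end{prop}

\begin{proof}
Write $b_t=b_t^{T,x,y}$ and $\rho_t=p_{T-t}(\cdot,y)/p_T(x,y)$. By \eqref{gauss} and doubling,
\begin{equation}\label{density}
\rho_a\leq Ce^{d(x,y)^2/3T}.
\end{equation}
The first inequality in \eqref{tal} gives $W_2^2(b_a,P_a^*\delta_x)\leq Ca(1+d(x,y)^2/T)$. The triangle inequality then yields \eqref{moment}.

Since $\rho_t=P_{a-t}\rho_a$, \eqref{comm} and the Cauchy--Schwarz inequality give $|\nabla\rho_t|^2/\rho_t\leq P_{a-t}(|\nabla\rho_a|^2/\rho_a)$. This is the monotonicity of the corrector used in \cite{Con19,CCG}. By \eqref{tal},
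\begin{equation}\label{fisher}
W_2^2(b_t,P_t^*\delta_x)\leq4t^2P_a\Big(\frac{|\nabla\rho_a|^2}{\rho_a}\Big)(x)=4t^2\int|\nabla_z\log p_{T-a}(z,y)|^2\,db_a(z).
\end{equation}
We claim that for all $s>0$ and $z\in N$,
\begin{equation}\label{offdiag}
|\nabla_z\log p_s(z,y)|\leq C\Big(\kappa_s(z)+\frac{d(z,y)}s\Big).
\end{equation}
If $d(z,y)^2\geq s$, this follows from \eqref{ham}. Otherwise $p_s(z,y)\asymp p_s(z,z)\asymp1/V_s(z)$, and \eqref{mixed} gives $|\nabla_1p_s(z,y)-\nabla_1p_s(z,z)|\leq Cd(z,y)/(sV_s(z))$. This proves the claim.

Insert \eqref{offdiag} into \eqref{fisher}. The distance term is controlled by \eqref{moment}. If $d(x,y)^2\leq T$, then \eqref{density} gives $\int\kappa_{T-a}^2\,db_a\leq CP_a(\kappa_{T-a}^2)(x)$. If $d(x,y)^2>T$, then $\kappa_{T-a}^2\leq C/T\leq Cd(x,y)^2/T^2$. In both cases \eqref{bridge} follows.
\end{proof}

\begin{thm}[Rate of convergence under $CD(0,n)$]\label{thm:main}
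Let $D^2=\iint d(x,y)^2d\mu(x)d\nu(y)$. There is a constant $C$, depending only on $n$, such that for all $0<t<T$,
\begin{equation}\label{main1}
W_2(\mu_t^T,P_t^*\mu)\leq Ct\Big(\frac1{\sqrt T}+\frac DT\Big).
\end{equation}
Moreover, for every $a>0$ there is a continuous function $\mathcal R_a$ on $[2a,\infty)$ such that
$$W_2(\mu_t^T,P_t^*\mu)\leq t\,\mathcal R_a(T)\qquad\text{for all }t\in[0,a]\text{ and }T\geq2a,$$
and
\begin{equation}\label{main2}
\lim_{T\to\infty}\sqrt T\,\mathcal R_a(T)=0,\qquad\int_{2a}^\infty\mathcal R_a(T)^2\,dT\leq C\Big(1+\frac{D^2}a\Big).
\end{equation}
\end{thm}

\begin{proof}
Square the inequality $d(x,y)\leq d(x,y')+d(y',x')+d(x',y)$ and integrate it against $d\pi^T(x,y)d\mu(x')d\nu(y')$. This gives $\int d^2\,d\pi^T\leq9D^2$. By \eqref{mix}, \eqref{bridge} and the joint convexity of $W_2^2$ \cite[Theorem~4.8]{Vil09}, the bound $W_2(\mu_t^T,P_t^*\mu)\leq t\mathcal R_a(T)$ holds with
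\begin{equation}\label{Ra}
\mathcal R_a(T)^2=C\Big(\int\kappa_{T-a}^2\,dP_a^*\mu+\frac{a+D^2}{T^2}\Big).
\end{equation}
The probability measure $P_a^*\mu$ does not depend on $T$, and $T\kappa_{T-a}^2\leq C$. So $\mathcal R_a$ is continuous, and \eqref{main2} follows from Proposition~\ref{prop:diag} by dominated convergence and Tonelli's theorem.

For $t\leq T/2$, \eqref{main1} follows from \eqref{Ra} with $a=t$. For $t>T/2$, note that $b_t^{T,x,y}=b_{T-t}^{T,y,x}$. Then \eqref{moment} gives $W_2^2(b_t^{T,x,y},\delta_x)\leq C(T+d(x,y)^2)$. Hence $W_2^2(\mu_t^T,P_t^*\mu)\leq C(T+D^2)$, which implies \eqref{main1}.
\end{proof}

\begin{rem}
If $p_T(x,x)$ does not depend on $x$, then $\kappa_T=0$, and \eqref{Ra} gives $W_2(\mu_t^T,P_t^*\mu)\leq Ct\sqrt{t+D^2}/T$ for $T\geq2t$. This recovers the Euclidean rate of \cite[Theorem~4.12]{CCG}, without compactness of the supports.
\end{rem}

\section{A refined study of the rates in $\R^5$}\label{sec:five}

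A continuous function $\ell:[1,\infty)\to(0,\infty)$ is slowly varying if $\ell(sT)/\ell(T)\to1$ as $T\to\infty$, for every $s>0$. By Theorem~\ref{thm:main}, the function $\ell(T)/\sqrt T$ can be the exact rate only if
\begin{equation}\label{dini}
\int_1^\infty\ell(T)^2\,\frac{dT}T<\infty.
\end{equation}
This section proves the converse.

\begin{thm}[Prescribed rates]\label{thm:sharp}
Let $\ell$ be slowly varying and satisfy \eqref{dini}. There is a complete smooth metric of positive Ricci curvature on $\R^5$ such that, with $L=\Delta$, for all compactly supported $\mu,\nu$ and all $t>0$,
$$0<\liminf_{T\to\infty}\frac{\sqrt T}{\ell(T)}W_2(\mu_t^T,P_t^*\mu)\leq\limsup_{T\to\infty}\frac{\sqrt T}{\ell(T)}W_2(\mu_t^T,P_t^*\mu)<\infty.$$
\end{thm}

\subsection{The metric}

By the smooth variation theorem \cite[Theorem~1.8.2]{BGT}, there is a smooth positive function $\sigma$ on $[0,\infty)$, constant near $0$, such that as $r\to\infty$,
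$$\sigma(r)\sim\ell(r^2)/r,\qquad r\sigma'/\sigma\to-1,\qquad r^2\sigma''/\sigma\to2.$$
Since $r(\log(r\sigma))'\to0$, we have Potter's bounds: for each $\delta>0$,
\begin{equation}\label{potter}
\frac{r'\sigma(r')}{r\sigma(r)}\leq C_\delta\max\Big(\frac{r'}r,\frac r{r'}\Big)^\delta,\qquad r\geq1,\ r'>0.
\end{equation}
Condition \eqref{dini} says that $\int_0^\infty r\sigma^2dr<\infty$. In particular $r\sigma(r)\to0$, because $(r\sigma(r))^2\leq C\int_r^{2r}s\sigma(s)^2ds$. We set
$$\omega(T)=\sigma(\sqrt T)\sim\ell(T)/\sqrt T,\qquad\text{so that}\qquad\int_0^\infty\omega^2<\infty,\quad T\omega(T)\to\infty.$$

Write the points of $N=\R^2\times\R^3$ as $(x,y)$, and let $r=|y|$ and $o=(0,0)$. Fix a smooth function $\chi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Fix also $\Phi\in C_c^\infty(\R^2,\R^2)$ with $\Phi(\xi)=\xi$ for $|\xi|\leq1$. For small $\ep>0$, define
\begin{gather*}
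\eta_0(r)=\frac r{(1+r^2)^{1/8}},\qquad f(r)=1+\ep\int_r^\infty\frac1{\eta_0(s)^2}\Big(\int_0^s\eta_0^2\sigma^2\Big)ds,\\
\psi(x,r)=\ep^2\chi(r)\,(\cos\log r,\sin\log r)\cdot\Phi(\sigma(r)x),\qquad\eta=\eta_0e^\psi,
\end{gather*}
and
\begin{equation}\label{metric}
\mathfrak g=f(r)^2|dx|^2+dr^2+\eta(x,r)^2\,\mathfrak g_{S^2}.
\end{equation}
The function $\psi$ creates a drift of size $\sigma$ in the $x$ directions. It costs an amount of Ricci curvature of size $\sigma^2$ only, which the factor $f$ supplies. Condition \eqref{dini} is what keeps $f$ bounded. From now on, $c$ and $C$ may depend on $\sigma,\chi,\Phi$ but not on $\ep$.

We call a function invariant if it depends only on $(x,r)$. The heat kernel $p_t(\cdot,o)$ is invariant, since rotations in $y$ are isometries. Let $\partial_k=\partial_{x_k}$ and $w=(w_1,w_2)=2\nabla_x\psi$. On invariant functions,
\begin{equation}\label{gen}
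L=f^{-2}(\Delta_x+w\cdot\nabla_x)+\partial_r^2+\partial_r\log(f^2\eta^2)\,\partial_r,\qquad\partial_kLu-L\partial_ku=\Gamma(w_k,u).
\end{equation}
We write $\Gamma(w,u)$ for the vector $(\Gamma(w_1,u),\Gamma(w_2,u))$. The next lemma is proved in Appendix~\ref{app1}.

\begin{lem}\label{lem:geom}
For small $\ep$, the metric \eqref{metric} is smooth and complete on $\R^5$, it has positive Ricci curvature, and $1\leq f\leq2$. For every smooth invariant $u$, on $\{r>0\}$,
\begin{gather}
|\nabla\partial_1u|^2+|\nabla\partial_2u|^2+|\nabla\partial_ru|^2+\frac{(\partial_ru)^2}{1+r^2}\leq C\,\Gamma_2(u),\label{g1}\\
|\Gamma(w,u)|\leq C\ep\,\sigma(r)\sqrt{\Gamma_2(u)}.\label{g2}
\end{gather}
Moreover $P_s(\sigma(r)^2)(o)\leq C\omega(s)^2$ for all $s>0$.
\end{lem}

\subsection{The gradient of the heat kernel across scales}

For $T\geq2$ and $0\leq s\leq T/2$, set
$$u_s=\frac{p_{T-s}(\cdot,o)}{p_T(o,o)},\qquad A_T(s)=P_s(\nabla_xu_s)(o)\in\R^2,\qquad M_T(s)=P_s(|\nabla u_s|^2)(o).$$
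By \eqref{gauss}, $|\nabla u_s|^2\leq C/T$. By \eqref{dynkin}, \eqref{gen} and Bochner's formula, $A_T$ and $M_T$ are absolutely continuous, and
\begin{equation}\label{deriv}
A_T'(s)=-P_s\big(\Gamma(w,u_s)\big)(o),\qquad M_T'(s)=2P_s\big(\Gamma_2(u_s)\big)(o).
\end{equation}
When $s$ is comparable to $T$, a scaling argument gives the size of $A_T(s)$. The computation is in Appendix~\ref{app2}.

\begin{lem}\label{lem:scale}
There is a continuous function $\Lambda$ on $[0,1/2]$ with $\Lambda(0)>0$ such that, for every $\theta\in(0,1/2]$,
$$\lim_{T\to\infty}\frac{|A_T(\theta T)|}{\omega(T)}=\ep^2\Lambda(\theta).$$
\end{lem}

The main step is to carry this information down to bounded $s$.

\begin{prop}\label{prop:scales}
Let $\ep$ be small enough. As $T\to\infty$, we have $|\nabla h_T(o)|\asymp\omega(T)$, and $P_s(|\nabla h_T|^2)(o)=O(\omega(T)^2)$ for every fixed $s>0$.
\end{prop}

\begin{proof}
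We drop the index $T$ from $A$ and $M$, and put $A_0=|A(0)|$. Since $\partial_ru_0(o)=0$, we have $|\nabla h_T(o)|=M(0)^{1/2}=A_0/f(0)$.

\emph{Step 1: two inequalities.} By \eqref{deriv}, Lemma~\ref{lem:geom} and the Cauchy--Schwarz inequality, $|A'|\leq C\ep\,\omega\sqrt{M'}$. Hence, for $s\leq s'$,
\begin{equation}\label{ineqA}
|A(s')-A(s)|\leq C\ep\Big(\int_s^{s'}\omega^2\Big)^{1/2}M(s')^{1/2}.
\end{equation}
Let $\mathbf E$ and $\mathrm{Var}$ denote the mean and the variance under $P_s^*\delta_o$. By \eqref{poinc} and \eqref{g1}, the variances of $\partial_1u_s$, $\partial_2u_s$ and $\partial_ru_s$ are at most $CsM'(s)$. For a large constant $C_0$, the set $\Omega=\{r^2\leq C_0s\}$ has probability at least $1/2$, because $r\leq d(o,\cdot)$. Using \eqref{g1} again,
$$\tfrac12(\mathbf E\,\partial_ru_s)^2\leq2\,\mathbf E\big[\mathbf 1_\Omega(\partial_ru_s)^2\big]+2\,\mathrm{Var}(\partial_ru_s)\leq C(1+s)M'(s).$$
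Since $|\nabla u_s|^2\leq|\nabla_xu_s|^2+(\partial_ru_s)^2$, we obtain for almost every $s$
\begin{equation}\label{ineqM}
M(s)\leq|A(s)|^2+C(1+s)M'(s).
\end{equation}

\emph{Step 2: decay towards small scales.} By \eqref{ineqA} and the integrability of $\omega^2$, we have $|A(s)|^2\leq2A_0^2+C\ep^2M(s)$. For small $\ep$, \eqref{ineqM} then gives
$$M\leq4A_0^2+\frac{1+s}{2\alpha}M',$$
with $\alpha\in(0,1)$ independent of $\ep$ and $T$. Thus $(1+s)^{-2\alpha}(M(s)-4A_0^2)$ is nondecreasing. As $M(T/2)\leq C/T$,
\begin{equation}\label{decay}
M(s)\leq4A_0^2+\frac CT\Big(\frac{1+s}T\Big)^{2\alpha},\qquad0\leq s\leq T/2.
\end{equation}

\emph{Step 3: comparison of $A(0)$ and $A(\theta T)$.} Let $\theta\in(0,1/2]$ and $T\geq1/\theta$. Let $s_*$ be the largest $s\in[0,\theta T]$ such that $M(s)\leq8A_0^2$. By \eqref{ineqA}, for small $\ep$,
$$|A(s_*)-A(0)|\leq C\ep A_0\leq A_0/2.$$
For $s\in(s_*,\theta T]$, the first term on the right of \eqref{decay} can be absorbed on the left. This leaves $M(s)\leq CT^{-1}((1+s)/T)^{2\alpha}$.

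Put $s_j=2^{-j}\theta T$, and let $J$ be such that $1\leq s_J<2$. Split $(0,\theta T]$ into the intervals $I_j=(s_{j+1},s_j]$, $0\leq j<J$, and $I_J=(0,s_J]$. By \eqref{potter} with $\delta=\alpha$,
$$\int_{I_j}\omega^2\leq Cs_j\omega(s_j)^2\leq CT\omega(T)^2(T/s_j)^\alpha.$$
So, by \eqref{ineqA}, the increment of $A$ over $I_j\cap(s_*,\theta T]$ has norm at most $C\omega(T)(s_j/T)^{\alpha/2}$. Summing over $j$,
$$|A(\theta T)-A(0)|\leq\tfrac12A_0+C\theta^{\alpha/2}\omega(T),$$
with $C$ independent of $\theta$. Divide by $\omega(T)$, let $T\to\infty$ using Lemma~\ref{lem:scale}, and then let $\theta\to0$. We find
$$\tfrac23\ep^2\Lambda(0)\leq\liminf_{T\to\infty}\frac{A_0}{\omega(T)}\leq\limsup_{T\to\infty}\frac{A_0}{\omega(T)}\leq2\ep^2\Lambda(0).$$
This is the first claim.

Since $T^{-1-2\alpha}=o(\omega(T)^2)$, \eqref{decay} now gives $M_T(s)=O(\omega(T)^2)$ for fixed $s$. Finally $p_{T+s}(o,o)\leq p_T(o,o)$, so $P_s(|\nabla h_T|^2)(o)\leq M_{T+s}(s)$. The second claim follows.
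\end{proof}

\subsection{Optimality of the rates}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We take the metric \eqref{metric}, with $\ep$ as in Proposition~\ref{prop:scales}.

\emph{Upper bound.} For all $z\in N$,
$$\kappa_T(z)\leq C\big(|\nabla h_T(z)|+d(o,z)/T\big).$$
This follows from \eqref{gauss} and \eqref{mixed} when $d(o,z)^2\leq T$, and from $\kappa_T\leq C/\sqrt T$ otherwise. Since $\mu$ has compact support, \eqref{gauss} shows that $P_t^*\mu$ is bounded by a multiple of $P_{2t}^*\delta_o$. Proposition~\ref{prop:scales} therefore gives $\int\kappa_{T-t}^2\,dP_t^*\mu=O(\omega(T)^2)$. By \eqref{Ra} with $a=t$, we get $W_2(\mu_t^T,P_t^*\mu)=O(\omega(T))$.

\emph{Lower bound.} Consider the functions $h_T/\omega(T)$ for large $T$. They vanish at $o$, and their gradients are bounded in $L^2_{\rm loc}$ by Proposition~\ref{prop:scales}. By \eqref{gauss}, their Laplacians are bounded by $C/(T\omega(T))$, which tends to $0$. By interior elliptic estimates, every sequence $T_j\to\infty$ has a subsequence along which they converge in $C^1_{\rm loc}$. The limit has nonzero gradient at $o$, again by Proposition~\ref{prop:scales}. Lemma~\ref{lem:crit}, with $\lambda_j=\omega(T_j)$, shows that $W_2(\mu_t^{T_j},P_t^*\mu)/\omega(T_j)$ cannot tend to $0$. As the sequence $(T_j)$ was arbitrary, the lower limit is positive.
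\end{proof}

\begin{cor}\label{cor}
Let $\phi$ be a positive function with $\phi(T)=o(T^{-1/2})$. There is a complete metric of positive Ricci curvature on $\R^5$ such that, for all compactly supported $\mu,\nu$ and all $t>0$,
$$\limsup_{T\to\infty}\frac{W_2(\mu_t^T,P_t^*\mu)}{\phi(T)}=+\infty.$$
\end{cor}

\begin{proof}
Choose $T_j=e^{v_j}\to\infty$ with $\sqrt{T_j}\,\phi(T_j)\leq j^{-3}$, and define
$$\ell(e^v)=\sum_{j\geq1}j^{-2}e^{-|v-v_j|/j}.$$
The $j$th term has norm $j^{-3/2}$ in $L^2(dv)$, so \eqref{dini} holds. For each $J$, the terms with $j<J$ are negligible compared with the $J$th as $v\to\infty$, and the logarithm of the sum over $j\geq J$ is $1/J$-Lipschitz. Hence $\ell$ is slowly varying. Since $\ell(T_j)/\sqrt{T_j}\geq j\,\phi(T_j)$, Theorem~\ref{thm:sharp} gives the result.
\end{proof}

\begin{rem}
These examples satisfy $CD(0,n)$ for every $n\geq5$. For $2\leq n<5$, Theorem~\ref{thm:surface} shows that the exponent $1/2$ is still optimal, but we do not determine which slowly varying corrections occur.
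\end{rem}

\appendix
\section{Details about the five dimensional examples}\label{app}

\subsection{Curvature: proof of Lemma~\ref{lem:geom}}\label{app1}

In this subsection the subscripts $k,l\in\{1,2\}$ and $r$ denote partial derivatives of $u$ and $\eta$, and $\jp r=(1+r^2)^{1/2}$. We have $\sigma\leq C/\jp r$ and
$$\eta_0\leq\min(r,r^{3/4}),\qquad0<\frac{\eta_0'}{\eta_0}\leq\frac1r,\qquad-\frac{\eta_0''}{\eta_0}=\frac3{16}\,\frac{4+r^2}{(1+r^2)^2}\geq\frac3{16\jp r^2}.$$
By \eqref{potter} with $\delta=1/8$, $\int_0^r\eta_0^2\sigma^2\leq Cr\eta_0(r)^2\sigma(r)^2$ for $r\geq1$. The same bound is clear for $r\leq1$. Hence $f$ is well defined, and
$$1\leq f\leq1+C\ep,\qquad|f'|\leq C\ep r\sigma^2,\qquad f''+2\frac{\eta_0'}{\eta_0}f'=-\ep\sigma^2,\qquad|f''|\leq C\ep\sigma^2.$$
Since $\Phi$ has compact support and $|r\sigma'|+|r^2\sigma''|\leq C\sigma$,
\begin{equation}\label{psi}
|\nabla_x^i\partial_r^j\psi|\leq C\ep^2\sigma^ir^{-j}\,\mathbf 1_{r\geq1},\qquad i+j\leq2.
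\end{equation}
Near $r=0$, $f$ is a smooth even function of $r$, and $\eta=\eta_0$ is smooth and odd with $\eta_0'(0)=1$. So the metric is smooth on $\R^5$. For small $\ep$ we have
\begin{equation}\label{dist}
(|x|^2+r^2)^{1/2}\leq d(o,(x,y))\leq2|x|+r,
\end{equation}
so it is complete.

On $\{r>0\}$, the metric is a warped product with fibre $S^2$ over the base $B$ with metric $f^2|dx|^2+dr^2$. In the orthonormal frame $E_k=f^{-1}\partial_k$, $E_r=\partial_r$ of $B$, an invariant function has
\begin{equation}\label{hess}
\begin{gathered}
\nabla^2u(E_k,E_l)=\frac{u_{kl}}{f^2}+\frac{f'}fu_r\delta_{kl},\qquad\nabla^2u(E_k,E_r)=\frac1f\Big(u_{kr}-\frac{f'}fu_k\Big),\\
\nabla^2u(E_r,E_r)=u_{rr}.
\end{gathered}
\end{equation}
By the warped product formulas \cite[Corollary~7.43]{ON83}, the Ricci tensor equals $\Ric_B-2\nabla^2\eta/\eta$ on the base and has no terms mixing base and fibre. With $V$ a unit vector tangent to the fibre, we get
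\begin{align*}
\Ric(E_k,E_l)&=-\Big(\frac{f''}f+\frac{f'^2}{f^2}+\frac{2f'\eta_r}{f\eta}\Big)\delta_{kl}-\frac{2\eta_{kl}}{f^2\eta}=\ep\sigma^2\delta_{kl}+O(\ep^2\sigma^2),\\
\Ric(E_k,E_r)&=-\frac2{f\eta}\Big(\eta_{kr}-\frac{f'}f\eta_k\Big)=O\big(\ep^2\sigma\jp r^{-1}\big),\\
\Ric(E_r,E_r)&=-\frac{2f''}f-\frac{2\eta_{rr}}\eta=-\frac{2\eta_0''}{\eta_0}+O\big(\ep\jp r^{-2}\big),\\
\Ric(V,V)&=\frac{1-|\nabla\eta|^2}{\eta^2}-\frac{\Delta_B\eta}\eta=\frac{1-|\nabla\eta|^2}{\eta^2}-\frac{\eta_0''}{\eta_0}+O\big(\ep\jp r^{-2}\big).
\end{align*}
For $r\leq1$ we have $|\nabla\eta|=\eta_0'\leq1$. For $r\geq1$ and small $\ep$, we have $|\nabla\eta|\leq e^{C\ep^2}(\eta_0'(1)+C\ep^2)<1$. The term $\Ric(E_k,E_r)$ is absorbed by Young's inequality. Thus, for small $\ep$ and any vector $v$ with components $v_x$ and $v_y$ along $\R^2$ and $\R^3$,
\begin{equation}\label{ric}
\Ric(v,v)\geq c\big(\ep\sigma^2|v_x|^2+\jp r^{-2}|v_y|^2\big)\geq c\,\ep\sigma^2|v|^2.
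\end{equation}
This extends to $r=0$ by continuity.

By \eqref{hess} and $|f'|\leq C\ep\sigma$, the first three terms of \eqref{g1} are at most $C(|\nabla^2u|^2+\ep^2\sigma^2|\nabla u|^2)$. Together with \eqref{ric}, this proves \eqref{g1}. By \eqref{psi} and \eqref{ric},
$$|\Gamma(w,u)|\leq C\ep^2\sigma\big(\sigma|\nabla_xu|+\jp r^{-1}|u_r|\big)\leq C\ep^{3/2}\sigma\,\Ric(\nabla u,\nabla u)^{1/2},$$
which proves \eqref{g2}.

The last assertion is clear for $s\leq1$. The image of $m$ in the variables $(x,r)$ is $4\pi f^2\eta^2dx\,dr$, so \eqref{dist} gives $V_s(o)\asymp s^{9/4}$ for $s\geq1$. For such $s$, \eqref{gauss} and \eqref{potter} with $\delta=1/8$ give
$$P_s(\sigma^2)(o)\leq C\int_0^\infty\sigma(r\sqrt s)^2\,r^{3/2}e^{-r^2/5}dr\leq C\omega(s)^2\int_0^\infty(r^{-3/4}+r^{-1/4})e^{-r^2/5}dr.$$
The last integral is finite. \qed

\subsection{Scaling limit: proof of Lemma~\ref{lem:scale}}\label{app2}

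Let $R=\sqrt T$. On the half space $\R^2\times[0,\infty)$, define
$$q_s^R(x,r)=R^{9/2}p_{R^2s}\big(o,(Rx,Rr)\big),\qquad dm^R=4\pi R^{-3/2}(f^2\eta^2)(Rx,Rr)\,dx\,dr.$$
Then $q_s^Rm^R$ is the image of $P^*_{R^2s}\delta_o$ under $(x,y)\mapsto(x,|y|)/R$. In this subsection $\nabla$ is the Euclidean gradient in $(x,r)$. By \eqref{gauss},
\begin{equation}\label{qbound}
q_s^R+\sqrt s\,|\nabla q_s^R|\leq Cs^{-9/4}e^{-(|x|^2+r^2)/5s}\qquad\text{when }R^2s\geq1.
\end{equation}
Locally uniformly on $\{r>0\}$ we have $R\sigma(Rr)\to0$. Hence $\psi$, $r\partial_r\psi$, $f-1$ and $rf'$, evaluated at $(Rx,Rr)$, tend to $0$. In particular the density of $m^R$, which is at most $Cr^{3/2}$, converges to that of $dm^\infty=4\pi r^{3/2}dx\,dr$.

\emph{Step 1: the limit of the kernel.} Let $q_s=c_0s^{-9/4}e^{-(|x|^2+r^2)/4s}$, where $c_0$ makes $q_sm^\infty$ a probability measure. We show that $q_s^R\to q_s$ uniformly, for each $s>0$.

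By \eqref{gen}, the rescaled generator is
$$L_R=f(Rr)^{-2}\big(\Delta_x+R\,w(Rx,Rr)\cdot\nabla_x\big)+\partial_r^2+\frac{H_R}r\partial_r,$$
where $H_R$ is bounded uniformly in $R$ and tends to $3/2$ on $\{r>0\}$. Let $L_\infty=\Delta_x+\partial_r^2+\frac3{2r}\partial_r$. For $\xi\in\R^2$ and $\lambda>0$, the function
$$\varphi_s(x,r)=(1+4\lambda s)^{-5/4}\exp\Big(\mathrm i\,\xi\cdot x-s|\xi|^2-\frac{\lambda r^2}{1+4\lambda s}\Big)$$
is smooth on $N$ and solves $\partial_s\varphi=L_\infty\varphi$. By \eqref{dynkin},
$$\int\varphi_0\,q_s^R\,dm^R-\varphi_s(0,0)=\int_0^s\!\!\int\big((L_R-L_\infty)\varphi_{s-\tau}\big)\,q_\tau^R\,dm^R\,d\tau.$$
By Lemma~\ref{lem:geom}, the term containing $w$ is bounded by a multiple of $\int_0^sR\sigma(R\sqrt\tau)\,d\tau$. This tends to $0$, since the integrand does and is at most $C/\sqrt\tau$. The other terms of $(L_R-L_\infty)\varphi_{s-\tau}$ are uniformly bounded, because $\partial_r\varphi/r$ is, and they tend to $0$ on $\{r>0\}$. Their contribution tends to $0$ by \eqref{qbound} and dominated convergence. Therefore
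$$\int\varphi_0\,q_s^R\,dm^R\longrightarrow\varphi_s(0,0)=\int\varphi_0\,q_s\,dm^\infty.$$
By \eqref{qbound}, the functions $q_s^R$, $R\geq s^{-1/2}$, form a relatively compact set for uniform convergence. Every limit point as $R\to\infty$ has the same Fourier--Laplace transform as $q_s$, and so equals $q_s$. It also follows that $\nabla q_s^R\to\nabla q_s$ weakly-$*$ in $L^\infty$.

\emph{Step 2: the limit of $A_T$.} Identify $\R^2$ with $\mathbf C$ for the values of $w$ and $A_T$. Then $w=2\ep^2\sigma(r)r^{\mathrm i}$ wherever $r\geq2$ and $\sigma(r)|x|\leq1$. Set
$$w^R(x,r)=\frac{w(Rx,Rr)}{2\ep^2\sigma(R)R^{\mathrm i}},\qquad\zeta=1-\mathrm i.$$
Then $w^R\to r^{-\zeta}$ in $C^1_{\rm loc}(\{r>0\})$. By \eqref{psi} and \eqref{potter},
\begin{equation}\label{wbound}
|w^R|+r|\nabla w^R|\leq C\frac{\sigma(Rr)}{\sigma(R)}\leq C(r^{-9/8}+r^{-7/8}).
\end{equation}
Since $\nabla_x\log(f^2\eta^2)=w$, an integration by parts in $x$ gives
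$$A_T(T/2)=\frac1{2p_T(o,o)}\int\nabla_x\big(p_{T/2}(\cdot,o)^2\big)\,dm=-\frac1{2p_T(o,o)}\int w\,p_{T/2}(\cdot,o)^2\,dm.$$
Combining this with \eqref{deriv} and rescaling, we obtain
\begin{multline*}
\frac{q_1^R(0,0)\,A_T(\theta T)}{\ep^2\sigma(R)R^{\mathrm i}}=-\int w^R(q_{1/2}^R)^2\,dm^R\\
+2\int_\theta^{1/2}\!\!\int\big(f(Rr)^{-2}\nabla_xw^R\cdot\nabla_xq^R_{1-s}+\partial_rw^R\,\partial_rq^R_{1-s}\big)\,q_s^R\,dm^R\,ds.
\end{multline*}
By \eqref{qbound} and \eqref{wbound}, the measures $w^Rq_s^Rm^R$ and $\nabla w^R\,q_s^Rm^R$ converge in total variation, with bounds uniform in $s\in[\theta,1/2]$. Indeed, the worst singularity of their densities is $r^{-17/8+3/2}$, which is integrable. By Step~1 we may pass to the limit.

To evaluate the limit, note that $\partial_rq_s=-rq_s/2s$, that $q_sq_{1-s}=q_1(0,0)\,q_{s(1-s)}$, and that
$$\int r^{-\zeta}q_s\,dm^\infty=c_\zeta\,s^{-\zeta/2},\qquad c_\zeta=2^{-\zeta}\,\frac{\Gamma_{\rm E}(5/4-\zeta/2)}{\Gamma_{\rm E}(5/4)},$$
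where $\Gamma_{\rm E}$ is Euler's function. Hence $|A_T(\theta T)|/\omega(T)\to\ep^2\Lambda(\theta)$, with
$$\Lambda(\theta)=|c_\zeta|\,\Big|\zeta\int_\theta^{1/2}s^{-\zeta/2}(1-s)^{-\zeta/2-1}ds-2^\zeta\Big|.$$
This function is continuous on $[0,1/2]$, since $\operatorname{Re}\zeta=1$. Integrating the identity
$$\frac d{ds}\Big[2s^{1-\zeta/2}(1-s)^{-\zeta/2}\Big]=\zeta s^{-\zeta/2}(1-s)^{-\zeta/2-1}+2(1-\zeta)\big(s(1-s)\big)^{-\zeta/2}$$
over $(0,1/2)$, we find
$$\Lambda(0)=\Big|c_\zeta(\zeta-1)\int_0^1\big(s(1-s)\big)^{-\zeta/2}ds\Big|=\Big|c_\zeta(\zeta-1)\frac{\Gamma_{\rm E}(1-\zeta/2)^2}{\Gamma_{\rm E}(2-\zeta)}\Big|.$$
This is positive, because $\zeta\neq1$ and $\Gamma_{\rm E}$ has neither zeros nor poles in the right half plane. \qed

\medskip
The last formula explains the rotating vector $(\cos\log r,\sin\log r)$ in the definition of $\psi$. A fixed direction would correspond to $\zeta=1$, for which $\Lambda(0)$ vanishes.

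\end{document}
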